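\documentclass[11pt,oneside,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\IR}{\mathbb R}
\newcommand{\mL}{\mathcal L}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Short Proof of the High-dimensional Central Limit Theorem in the Degenerate Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

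\noindent{\bf Abstract:}
Fang, Koike, Liu and Zhao showed that a normalized sum of $n$ independent sub-exponential random vectors is approximated by $N(0,\Sigma)$ on hyperrectangles at the rate $n^{-1/2}$, up to logarithms, whenever every three components of the limit are non-degenerate. The matrix $\Sigma$ itself may be singular. We give a short, self-contained proof of their theorem, and save a factor $\log n$ in its second term. The faces of a hyperrectangle are pushed outwards along the columns of $\Sigma$, which produces disjoint parallelepipeds in a thin layer around it. Together with one linear identity, this gives the size and the localization of the required Gaussian derivatives, as well as anti-concentration. The rest is a third-order expansion in Stein's method.

\section{Introduction and main results}

Since \citet{CCK13,CCK17}, it has been known that the central limit theorem (CLT) can hold on hyperrectangles when the dimension $d$ far exceeds the sample size $n$. We work in the following setting. Let $n,d\geq3$, let $X_1,\dots,X_n$ be independent centered random vectors in $\IR^d$, and put $W=n^{-1/2}\sum_{i=1}^nX_i$. Let $G\sim N(0,\Sigma)$, where $\Sigma$ has unit diagonal, and write
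\[
\rho(W,G):=\sup_{a,b\in\IR^d}|P(a\leq W\leq b)-P(a\leq G\leq b)|,\qquad
\Delta:=\norm{\Cov(W)-\Sigma}_\infty .
\]
Here vectors are compared coordinate by coordinate, and $\norm{\cdot}_\infty$ is the largest absolute entry.

Rates of order $n^{-1/2}$, up to logarithms, were obtained by \citet{FK21}, \citet{Lo22}, \citet{KR20} and \citet{CCK23} under a lower bound on the eigenvalues of $\Sigma$. \citet{FKLZ} replaced that assumption by a condition on small principal submatrices: for some $\alpha,\beta>0$ and all distinct $j,k,l$,
\begin{equation}\label{eq:three}
\det\Sigma^{j,k}\geq\alpha^2,\qquad \det\Sigma^{j,k,l}\geq\beta^2\det\Sigma^{j,k}.
\end{equation}
The superscripts list the rows and columns that are kept. Necessarily $\alpha,\beta\leq1$. Their main result, Theorem 1.1 there, states that \eqref{eq:three} and
\begin{equation}\label{eq:subexp}
\E\exp(|X_{ij}|/B)\leq2\qquad(1\leq i\leq n,\ 1\leq j\leq d)
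\end{equation}
imply, with an absolute constant $C$,
\begin{equation}\label{eq:fklz}
\rho(W,G)\leq\frac{C\Delta}{\alpha^2}(\log d)\log n+\frac{CB^3}{\alpha^2\beta^2\sqrt n}(\log d)^2\sqrt{\log(dn)}\,(\log n)^4 .
\end{equation}

Condition \eqref{eq:three} has recently been removed in the case $\Sigma=\Cov(W)$. After the rate $n^{-1/3}$ of \citet{GZ26}, \citet{LM26} reached $n^{-1/2}$ up to logarithms for i.i.d.\ sub-Gaussian vectors. For independent vectors with $\norm{X_i}_\infty\leq B$, the works of \citet{CCKK26a} and \citet{HC26} give the sharp bound
\[
\rho(W,G)\leq\frac{CB}{\sqrt n}(\log d)^{3/2}.
\]
\citet{CCKK26b} allow $\Sigma\neq\Cov(W)$ under the first half of \eqref{eq:three}. These results lead to better bounds than \eqref{eq:fklz}, by long arguments. Our aim is a proof of \eqref{eq:fklz} that can be given in full in a few pages. We show the following.

\begin{theorem}\label{thm:main}
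If \eqref{eq:three} holds and \eqref{eq:subexp} holds for some $B>0$, then, with an absolute constant $C$,
\begin{equation}\label{eq:main}
\rho(W,G)\leq\frac{C\Delta}{\alpha^2}(\log d)\log n+\frac{CB^3}{\alpha^2\beta^2\sqrt n}(\log d)^{5/2}(\log n)^3 .
\end{equation}
In particular, \eqref{eq:fklz} holds.
\end{theorem}

Theorem \ref{thm:main} follows by truncation from a bound that needs only three moments.

\begin{theorem}[Third moment bound]\label{thm:third}
If \eqref{eq:three} holds and $\E\norm{X_i}_\infty^3\leq M^3$ for all $i$, then, with an absolute constant $C$,
\[
\rho(W,G)\leq\frac{C\Delta}{\alpha^2}(\log d)\log n+\frac{CM^3}{\alpha^2\beta^2\sqrt n}(\log(dn))^{5/2}.
\]
\end{theorem}

\begin{remark}
(a) \citet{FKLZ} standardize $G$, so that hyperrectangles become polytopes. They compare the integral over a face with the measure of its whole outer cone, which they estimate by rotations and spherical trigonometry (their Lemma 2.2 and Section 6.3). A separate lemma localizes the derivatives (their Lemma 2.3). We stay in the original coordinates and keep only a small piece of each cone, across which the Gaussian density changes by a bounded factor. The geometry then reduces to a Jacobian, which is one of the determinants in \eqref{eq:three}. Localization is automatic, because the pieces lie next to the boundary. We need no general position argument and no separate treatment of two-sided constraints, and we quote neither a smoothing inequality nor an anti-concentration inequality.

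(b) One can also reach \eqref{eq:fklz} from the recent results. The proof in \citet[version of 16 November]{CCKK26a} combines logistic smoothing, two successive interpolations, Gaussian matrix estimates and a fourth-order remainder. That of \citet{HC26} uses an implicitly defined entropy correction of the logistic test function. Either must be supplemented by a Gaussian comparison inequality, such as Lemma 12 of \citet{CCKK26b}, to produce the term in $\Delta$. None of these tools is used here. In return, we do not recover the sharp logarithms of those papers or their freedom from $\beta$.

(c) Several ideas below are borrowed. Disjoint outer regions go back to \citet{Na03} for facets (see also \citealp{CCK17N}), and to \citet{FKLZ} for faces of codimension two and three; our proof of disjointness is essentially theirs. Bounding derivatives by probabilities of thin layers is a key step of \citet{CCKK26a}. The closest precedent we know for Lemma \ref{lem:layer} is Lemma D.1 of \citet{OW26}, which controls intersections of two facets by a thin strip, using disjoint normal sectors. \citet{HC26} also use normal sectors, and \citet{CCKK26b} estimate derivatives entry by entry on faces of codimension up to three. The change of variables is the one behind the classical Steiner formula, and relations such as \eqref{eq:frozen} appear in the computation of orthant probabilities \citep{KT15}. The recursive use of Stein's method follows \citet{Go91}, \citet{FK21}, \citet{CCK23} and \citet{FKLZ}, and the truncation level is taken from the last of these. Our contribution is the short route through Lemmas \ref{lem:layer} and \ref{lem:deriv}.
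\end{remark}

\paragraph{Organization.}
Section \ref{sec:lem} states two lemmas and a corollary. Theorems \ref{thm:third} and \ref{thm:main} are derived from them in Sections \ref{sec:third} and \ref{sec:main}. Section \ref{sec:prooflem} contains the proofs of the lemmas.

\paragraph{Notation.}
For a vector, matrix or tensor, $\norm{\cdot}_1$ is the sum of the absolute entries. The entrywise inner product thus satisfies $|\langle S,T\rangle|\leq\norm S_\infty\norm T_1$. The tensor of $r$th partial derivatives of $f$ is $\nabla^rf$. The value of the absolute constant $C$ can change at each occurrence.

\section{Lemmas}\label{sec:lem}

From now on we assume that $\Sigma$ is invertible. This loses nothing. For small $\theta>0$, the matrix $(1-\theta)\Sigma+\theta I_d$ is invertible and satisfies \eqref{eq:three} with $\alpha/2$ and $\beta/2$. We can then let $\theta\to0$ for each fixed hyperrectangle, since the law of $G$ gives no mass to its boundary.

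Let $\phi$ be the density of $G$. For $A=\prod_j[a_j,b_j]$ and $t\in\IR$, let $A(t):=\prod_j[a_j-t,b_j+t]$, which may be empty. In the next two lemmas $a_j<b_j$ for all $j$, and
\[
F(x):=P(x+G\in A).
\]
A \emph{face} of $A$ is a set $Q=\{z\in A:z_j=q_j\text{ for }j\in J\}$, where $J\subset\{1,\dots,d\}$ and $q_j\in\{a_j,b_j\}$. Its codimension is $c_Q:=|J|$. Define
\[
p_Q(x):=\int_Q\phi(z-x)\prod_{l\notin J}dz_l,\qquad
D_Q:=\det\Sigma^J,\qquad
R_Q(x):=1\vee\max_{j\in J}|q_j-x_j|,
\]
where an integral over a single point is the value at that point. The choice $J=\emptyset$ gives the face $A$, with $p_A=F$. Both lemmas concern the sums
\[
m_r(x):=\sum_{Q:\,1\leq c_Q\leq r}D_Q\,R_Q(x)^{r-c_Q}\,p_Q(x),\qquad r=1,2,3.
\]

\begin{lemma}\label{lem:layer}
For $r=1,2,3$, $\kappa\geq1$ and $x\in\IR^d$,
\begin{equation}\label{eq:layer}
m_r(x)\leq C\kappa^rP\big(x+G\in A(3/\kappa)\setminus A\big)+Cd^3e^{-\kappa^2/4}.
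\end{equation}
In particular, the choice $\kappa=4\sqrt{\log d}$ gives $m_r(x)\leq C(\log d)^{r/2}$.
\end{lemma}

\begin{lemma}\label{lem:deriv}
Under \eqref{eq:three}, for all $x\in\IR^d$,
\[
\norm{\nabla^2F(x)}_1\leq\frac{4\,m_2(x)}{\alpha^2},\qquad
\norm{\nabla^3F(x)}_1\leq\frac{36\,m_3(x)}{\alpha^2\beta^2}.
\]
\end{lemma}

The case $r=1$ of Lemma \ref{lem:layer} contains Nazarov's inequality, up to the constant.

\begin{corollary}\label{cor:anti}
For every hyperrectangle $A$ and real $s<t$,
\begin{equation}\label{eq:anti}
P\big(G\in A(t)\setminus A(s)\big)\leq C(t-s)\sqrt{\log d}.
\end{equation}
For all random vectors $V,V'$ on a common probability space and all $\eta>0$,
\begin{equation}\label{eq:perturb}
\rho(V,G)\leq\rho(V',G)+P(\norm{V-V'}_\infty>\eta)+C\eta\sqrt{\log d}.
\end{equation}
\end{corollary}

\section{Proof of Theorem \ref{thm:third}}\label{sec:third}

Take $G$ independent of the $X_i$, and set
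\[
\rho:=\rho(W,G),\qquad\delta:=\frac M{\sqrt n},\qquad\kappa:=4\sqrt{\log(dn)},\qquad K:=\frac{n\delta^3\kappa^3}{\alpha^2\beta^2}.
\]
We must show that $\rho\leq C\alpha^{-2}\Delta(\log d)\log n+CK\kappa^2$. This is trivial if $\Delta>1/2$. Otherwise $n\delta^2\geq\Var(W_1)\geq1/2$, so that
\begin{equation}\label{eq:K}
K\geq\delta\kappa\geq n^{-1/2}.
\end{equation}
Let $\eps\geq K$, to be chosen in Step 3. Write $\xi_i=X_i/\sqrt n$ and $W^{(i)}=W-\xi_i$.

\subsection{Step 1: Interpolation}

Fix a hyperrectangle $A$ with non-empty interior. For $\sigma>0$, let
\[
A_\sigma:=\sqrt{1+\sigma^2}\,A,\qquad f_\sigma(w):=P(w+\sigma G\in A_\sigma).
\]
Thus $f_\sigma$ is the image of $1_A$, at time $\frac12\log(1+\sigma^2)$, under the Ornstein--Uhlenbeck semigroup with generator $\mL f(w)=\langle\Sigma,\nabla^2f(w)\rangle-w\cdot\nabla f(w)$. Since $f_\sigma(w)\to P(G\in A)$ as $\sigma\to\infty$,
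\begin{equation}\label{eq:OU}
P(G\in A)-P(W+\eps G\in A_\eps)=\int_\eps^\infty\E\mL f_\sigma(W)\,\frac{\sigma\,d\sigma}{1+\sigma^2}.
\end{equation}
Let $\xi_i'$ be a copy of $\xi_i$ and let $U$ be uniform on $[0,1]$, each independent of all other variables. For $f=f_\sigma$, independence and $\E\xi_i=0$ give
\begin{align*}
\E[\xi_i\cdot\nabla f(W)]&=\E\langle\xi_i\xi_i^\top,\nabla^2f(W^{(i)}+U\xi_i)\rangle,\\
\E\langle\Cov(\xi_i),\nabla^2f(W)\rangle&=\E\langle\xi_i\xi_i^\top,\nabla^2f(W^{(i)}+\xi_i')\rangle .
\end{align*}
Subtract these, condition on $(\xi_i,\xi_i',U)$, and write the difference of the two Hessians as an integral of $\nabla^3f$ along a segment. As $\E[\norm{\xi_i}_\infty^2\norm{\xi_i'-U\xi_i}_\infty]\leq2\delta^3$, summing over $i$ yields
\begin{equation}\label{eq:stein}
|\E\mL f_\sigma(W)|\leq\Delta\,\E\norm{\nabla^2f_\sigma(W)}_1+2n\delta^3\max_i\sup_{u\in\IR^d}\E\norm{\nabla^3f_\sigma(W^{(i)}+u)}_1 .
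\end{equation}

\subsection{Step 2: Derivative bounds}

Let $\sigma\geq\eps$. We have $f_\sigma(w)=F(w/\sigma)$, where $F$ is attached to the hyperrectangle $A_\sigma/\sigma$. Also $d^3e^{-\kappa^2/4}\leq1/n\leq\sigma$. Lemmas \ref{lem:layer} and \ref{lem:deriv} therefore give
\begin{align}
\norm{\nabla^2f_\sigma(w)}_1&\leq\frac{C\log d}{\alpha^2\sigma^2},\label{eq:f2}\\
\norm{\nabla^3f_\sigma(w)}_1&\leq\frac{C\kappa^3}{\alpha^2\beta^2\sigma^3}\Big\{P\big(w+\sigma G\in A_\sigma(3\sigma/\kappa)\setminus A_\sigma\big)+\sigma\Big\}.\label{eq:f3}
\end{align}
The event $\{\norm{\xi_i}_\infty\leq2\delta\}$ is independent of $W^{(i)}$, and has probability at least $7/8$ by Markov's inequality. Hence, for every hyperrectangle $H$,
\begin{align*}
\tfrac78P\big(W^{(i)}\in H(3\sigma/\kappa)\setminus H\big)
&\leq P\big(W\in H(3\sigma/\kappa+2\delta)\setminus H(-2\delta)\big)\\
&\leq2\rho+C(\sigma/\kappa+\delta)\sqrt{\log d}\leq2\rho+C\sigma,
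\end{align*}
by \eqref{eq:anti} and \eqref{eq:K}. We apply this with $H=A_\sigma-u-\sigma G$, conditionally on $G$. It shows that the braces in \eqref{eq:f3}, evaluated at $w=W^{(i)}+u$, have expectation at most $C(\rho+\sigma)$. Now \eqref{eq:stein}--\eqref{eq:f3} give
\begin{equation}\label{eq:Lf}
|\E\mL f_\sigma(W)|\leq\frac C{\sigma^2}\Big(\frac{\Delta\log d}{\alpha^2}+K\Big)+\frac{CK\rho}{\sigma^3}.
\end{equation}

\subsection{Step 3: Removing the smoothing}

Let $G'$ be an independent copy of $G$, so that $P(G\in A)=P(G'+\eps G\in A_\eps)$. Insert \eqref{eq:Lf} into \eqref{eq:OU}, and use
\[
\int_\eps^\infty\frac{d\sigma}{\sigma(1+\sigma^2)}=\frac12\log(1+\eps^{-2})\leq\log n,\qquad\int_\eps^\infty\frac{d\sigma}{\sigma^2}=\frac1\eps .
\]
Hyperrectangles with empty interior are null for both $W+\eps G$ and $G'+\eps G$, so we obtain
\[
\rho(W+\eps G,G'+\eps G)\leq C\Big(\frac{\Delta\log d}{\alpha^2}+K\Big)\log n+\frac{CK\rho}\eps .
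\]
Next, $P(\norm G_\infty>\kappa)\leq2de^{-\kappa^2/2}\leq1/n\leq\eps$. Two applications of \eqref{eq:perturb} with $\eta=\eps\kappa$ give
\[
\rho\leq\rho(W+\eps G,G)+C\eps\kappa^2,\qquad\rho(G'+\eps G,G)\leq C\eps\kappa^2 .
\]
By the triangle inequality and $K\log n\leq\eps\kappa^2$, there is an absolute constant $C_0\geq1$ such that
\[
\rho\leq C_0\Big(\frac{\Delta}{\alpha^2}(\log d)\log n+\eps\kappa^2+\frac{K\rho}\eps\Big).
\]
Choose $\eps=2C_0K$. The last term then contributes $\rho/2$, and moving it to the left proves the theorem.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We may again assume $\Delta\leq1/2$. By \eqref{eq:subexp}, $\Var(W_j)\leq2B^2$ for all $j$, and so $B\geq1/2$. Let $Y_{ij}:=X_{ij}1\{|X_{ij}|>2B\log n\}$. Then
\begin{equation}\label{eq:Y}
\E e^{|Y_{ij}|/(2B)}\leq1+\frac1n\E e^{|X_{ij}|/B}\leq1+\frac2n,
\end{equation}
which implies $\E|Y_{ij}|\leq4B/n$ and $\E Y_{ij}^2\leq16B^2/n$. Put
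\[
\hat X_i:=(X_i-Y_i)-\E(X_i-Y_i),\qquad\hat W:=\frac1{\sqrt n}\sum_{i=1}^n\hat X_i=W-\frac1{\sqrt n}\sum_{i=1}^n(Y_i-\E Y_i).
\]
Since $\Var(W_j-\hat W_j)\leq16B^2/n$, the Cauchy--Schwarz inequality gives
\[
\norm{\Cov(\hat W)-\Sigma}_\infty\leq\Delta+CB^2/\sqrt n .
\]
By \eqref{eq:Y} and independence, $\E\exp(\sum_i|Y_{ij}|/(2B))\leq e^2$. Markov's inequality and a union bound over $j$ then give
\[
P(\norm{W-\hat W}_\infty>\eta)\leq\frac{e^2}n,\qquad\text{where }\eta:=\frac{2B\log(dn)+4B}{\sqrt n}.
\]
Finally, $\norm{X_i-Y_i}_\infty\leq\min\{\norm{X_i}_\infty,2B\log n\}$ and $P(\norm{X_i}_\infty>t)\leq2de^{-t/B}$. Hence $\E\norm{\hat X_i}_\infty^3\leq CB^3\ell^3$ with $\ell:=\min\{\log d,\log n\}$. Theorem \ref{thm:third} for $\hat W$, together with \eqref{eq:perturb}, shows that
\[
\rho(W,G)\leq\frac C{\alpha^2}\Big(\Delta+\frac{B^2}{\sqrt n}\Big)(\log d)\log n+\frac{CB^3\ell^3(\log(dn))^{5/2}}{\alpha^2\beta^2\sqrt n}+\frac{e^2}n+C\eta\sqrt{\log d}.
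\]
This implies \eqref{eq:main}, because $\ell\log(dn)\leq2(\log d)\log n$, $1\leq\ell\leq\log n$, $B\geq1/2$ and $\alpha,\beta\leq1$.\qed

\section{Proof of lemmas}\label{sec:prooflem}

\begin{proof}[Proof of Lemma \ref{lem:layer}]
For a face $Q$ with $0\leq c_Q\leq3$, let $N_Q$ be the set of $s\in\IR^d$ such that
\[
s_j=0\ \text{ if }j\notin J,\qquad s_j\in(0,1/\kappa]\ \text{ if }q_j=b_j,\qquad s_j\in[-1/\kappa,0)\ \text{ if }q_j=a_j .
\]
Let $S_Q:=\{z+\Sigma s:z\in Q,\ s\in N_Q\}$. Then $S_A=A$, and $S_Q\subset A(3/\kappa)$ because $\norm\Sigma_\infty=1$.

The sets $S_Q$ are pairwise disjoint. Indeed, suppose that $z+\Sigma s=z'+\Sigma s'$ with $(z,s)\in Q\times N_Q$ and $(z',s')\in Q'\times N_{Q'}$. By the choice of signs,
\[
(s-s')\cdot\Sigma(s-s')=s\cdot(z'-z)+s'\cdot(z-z')\leq0 .
\]
So $s=s'$. Since the signs of $s$ determine $Q$, we get $Q=Q'$.

Now fix $x$ and let $1\leq c_Q\leq r$. Suppose first that $R_Q\leq\kappa$. For $z\in Q$ and $s\in N_Q$ we have $|s\cdot(z-x)|\leq3$ and $s\cdot\Sigma s\leq9$, and hence
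\[
\phi(z+\Sigma s-x)=\phi(z-x)\exp\big(-s\cdot(z-x)-\tfrac12s\cdot\Sigma s\big)\geq e^{-8}\phi(z-x).
\]
The affine map $((s_j)_{j\in J},(z_l)_{l\notin J})\mapsto z+\Sigma s$ has a block triangular matrix whose diagonal blocks are $\Sigma^J$ and the identity. Its Jacobian is therefore $D_Q$, and
\[
P(x+G\in S_Q)\geq e^{-8}\kappa^{-c_Q}D_Q\,p_Q .
\]
So the term of $m_r$ indexed by $Q$ is at most $e^8\kappa^rP(x+G\in S_Q)$. These $S_Q$ are disjoint subsets of $A(3/\kappa)\setminus A$, and summing gives the first term of \eqref{eq:layer}.

Suppose next that $R_Q>\kappa$, and let $y=(q_j-x_j)_{j\in J}$. By the Cauchy--Schwarz inequality and $\Sigma_{jj}=1$, we have $R_Q^2=\norm y_\infty^2\leq y\cdot(\Sigma^J)^{-1}y$. As $p_Q$ is at most the density of $(G_j)_{j\in J}$ at $y$, it follows that $p_Q\leq D_Q^{-1/2}e^{-R_Q^2/2}$. Since $D_Q\leq1$, the term indexed by $Q$ is at most $R_Q^2e^{-R_Q^2/2}\leq Ce^{-\kappa^2/4}$. There are at most $(2d)^3$ such terms.
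\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:deriv}]
Write $y_j=q_j-x_j$, and write $Q'\prec Q$ if $Q'\subset Q$ is a face with $c_{Q'}=c_Q+1$. For a given $Q'$ there are $c_{Q'}$ such faces $Q$. We use two rules for differentiating $p_Q$:
\begin{align}
\partial_lp_Q&=p_{Q\cap\{z_l=a_l\}}-p_{Q\cap\{z_l=b_l\}}&&(l\notin J),\label{eq:free}\\
\partial_jp_Q&=y_j\,p_Q-\sum_{l\neq j}\Sigma_{jl}\,\partial_lp_Q&&(j\in J).\label{eq:frozen}
\end{align}
The first is the fundamental theorem of calculus. The second is the $j$th coordinate of the identity $\Sigma\nabla_x\phi(z-x)=(z-x)\phi(z-x)$, integrated over $Q$.

If $J=\{j\}$, these rules and their gradients give
\begin{align*}
\norm{\nabla p_Q}_1&\leq R_Qp_Q+2\sum_{Q'\prec Q}p_{Q'},\\
\norm{\nabla^2p_Q}_1&\leq p_Q+R_Q\norm{\nabla p_Q}_1+2\sum_{Q'\prec Q}\norm{\nabla p_{Q'}}_1 .
\end{align*}
By \eqref{eq:free} for the face $A$, we have $\norm{\nabla^rF}_1\leq\sum_{c_Q=1}\norm{\nabla^{r-1}p_Q}_1$. Since $1\leq R_Q\leq R_{Q'}$ when $Q'\prec Q$, we obtain
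\begin{align}
\norm{\nabla^2F}_1&\leq\sum_{c_Q=1}R_Qp_Q+4\sum_{c_Q=2}p_Q,\label{eq:F2}\\
\norm{\nabla^3F}_1&\leq2\sum_{c_Q=1}R_Q^2p_Q+4\sum_{c_Q=2}\big(R_Qp_Q+\norm{\nabla p_Q}_1\big).\label{eq:F3}
\end{align}
We have $D_Q=1$ when $c_Q=1$ and $D_Q\geq\alpha^2$ when $c_Q=2$, so \eqref{eq:F2} proves the first claim.

It remains to bound $\norm{\nabla p_Q}_1$ when $J=\{j,k\}$. Eliminating $\partial_kp_Q$ between the two equations \eqref{eq:frozen}, we find
\[
D_Q\,\partial_jp_Q=(y_j-\Sigma_{jk}y_k)p_Q-\sum_{l\notin J}(\Sigma_{jl}-\Sigma_{jk}\Sigma_{kl})\,\partial_lp_Q ,
\]
and likewise with $j$ and $k$ exchanged. By the Cauchy--Schwarz inequality and \eqref{eq:three},
\[
|\Sigma_{jl}-\Sigma_{jk}\Sigma_{kl}|=|\Cov(G_j,G_l\mid G_k)|\leq\big(\det\Sigma^{j,k}\det\Sigma^{k,l}\big)^{1/2}\leq\beta^{-2}\det\Sigma^{j,k,l}.
\]
Moreover, for any $l\notin J$,
\[
D_Q=\Var(G_j\mid G_k)\geq\Var(G_j\mid G_k,G_l)=\frac{\det\Sigma^{j,k,l}}{\det\Sigma^{k,l}}\geq\beta^2 .
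\]
Thus $D_Q^2\geq\alpha^2\beta^2$. Also $D_{Q'}\geq\alpha^2\beta^2$ for $Q'\prec Q$, by \eqref{eq:three}. With \eqref{eq:free}, these facts yield
\[
\norm{\nabla p_Q}_1\leq\frac{4R_Qp_Q}{D_Q}+\sum_{Q'\prec Q}\Big(1+\frac{2D_{Q'}}{\alpha^2\beta^2}\Big)p_{Q'}
\leq\frac1{\alpha^2\beta^2}\Big(4D_QR_Qp_Q+3\sum_{Q'\prec Q}D_{Q'}p_{Q'}\Big).
\]
Substitute this into \eqref{eq:F3}. The terms of $m_3/(\alpha^2\beta^2)$ of codimension one, two and three receive coefficients at most $2$, $20$ and $36$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:anti}]
The function $t\mapsto P(G\in A(t))$ is continuous, and vanishes as long as $A(t)$ has empty interior. For larger $t$ its derivative is the sum of $p_Q(0)$ over the faces of $A(t)$ of codimension one. This sum is $m_1(0)$ for $A(t)$, which is at most $C\sqrt{\log d}$ by Lemma \ref{lem:layer}. This proves \eqref{eq:anti}.

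On the event $\{\norm{V-V'}_\infty\leq\eta\}$ we have $1_{A(-\eta)}(V')\leq1_A(V)\leq1_{A(\eta)}(V')$. Taking expectations and using \eqref{eq:anti} gives \eqref{eq:perturb}.
\end{proof}

\end{document}
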